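# All-band Hubbard parameters for Rydberg-dressed atoms in a deep one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the extended Hubbard model for Rydberg-dressed bosons in a deep sinusoidal lattice, keeping all Bloch bands. The soft-core interaction may be much larger than the band gap, up to a fixed fraction of the lattice depth $V_0$. We prove that the model reproduces the low-energy continuum spectrum to within $V_0(J/V_0)^{4/3}$, where $J$ is the bare hopping, and the low-energy dynamics over many tunnelling times. The atom number may be exponentially large in $\sqrt{V_0/E_R}$, where $E_R$ is the recoil energy. The Hubbard parameters are evaluated with errors uniform in the atom number. The hopping is given by a classical action, with a relative error of the order of the interaction divided by $V_0$. For interactions comparable to the band gap, it reduces to $J\exp(-\sum_p\gamma_pn_p)$, where the $n_p$ are site occupations and the $\gamma_p$ are explicit. We also obtain the corrections to the pair couplings and the induced three-body coupling.

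## 1. Introduction

Off-resonant coupling to a Rydberg level gives ground-state atoms a soft-core interaction of adjustable height and range [1]. Itinerant lattice gases with this interaction have been realized for fermions [2] and bosons [3]. Chougale and Nath [4] calculated the Hubbard parameters numerically, as matrix elements between Wannier functions of the two lowest bands. They found off-site couplings as large as the on-site one, and interband density-assisted tunnelling (DAT) peaked at the edge of the core.

Wannier matrix elements are also the usual description of DAT in dipolar gases [5, 6]. They are linear in the interaction, and truncating the bands is uncontrolled once the interaction reaches the band gap. Higher bands have been included numerically for contact interactions [7]. For shielded molecules, non-perturbative on-site energies have recently been computed for two particles [8, 9], while the off-site couplings in [8] remain Wannier integrals.

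Rigorous multi-well theory [10, 11] applies at fixed particle number. Its extensions to high dimension treat one or two wells [12, 13], whereas a lattice gas has exponentially many wells in configuration space. The lattice reduction in [14] starts from a mean-field equation.

Here we replace products of Wannier functions by interacting states, one for each arrangement of the atoms on the sites. This gives a Hubbard model whose error is provably below the tunnelling scale, even when the interaction exceeds the band gap. To our knowledge, neither this reduction nor tunnelling asymptotics uniform in the atom number were previously available for these systems. We build on the interaction-matrix method of [10, 11] and on the use of maximum principles for dimension-independent estimates [12, 13, 15].

Section 2 defines the model and states its validity. Section 3 analyses the localized states. Section 4 evaluates the parameters, and section 5 concludes. The appendix proves the validity theorem.

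## 2. Rydberg-dressed atoms in a one-dimensional lattice

### 2.1. The setup and the soft-core interaction

Consider $N$ bosons of mass $m$ in the potential $V_0\sin^2(\pi x/d)$, on a ring of $L\ge3$ sites with filling $\nu=N/L$. As in [4], the dressed interaction is

$$W(r)=\frac{W_{\rm eff}}{1+(r/R_c)^6},\qquad W_{\rm eff}\ge0. \tag{1}$$

We sum it over periodic images and assume $d/2\le R_c\le Ld$.

Lengths are measured in units of $d/\pi$ and energies in units of $V_0$. Set

$$h=\sqrt{E_R/V_0},\qquad w_0=W_{\rm eff}/V_0,\qquad R=\pi R_c/d,$$

where $E_R=\hbar^2\pi^2/2md^2$. The harmonic band gap is then $\hbar\omega=2h$. Throughout, $h$ is small. The constants $C,c$ and those implied by $O(\cdot)$ are independent of $N,L,R,h,w_0$ and of the arrangement of the atoms.

From (1), the scaled periodic interaction $w$ satisfies $w\le Cw_0$ and

$$|w^{(k)}|\le C_kR^{-k}w,\qquad w(x+a)\le e^{6|a|/R}w(x),\qquad \sum_{p=1}^Lw(x-\pi p)\le Cw_0R. \tag{2}$$

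### 2.2. Many-body Hamiltonian and the extended Hubbard model

The continuum Hamiltonian is $H_g=H+H_c$, with

$$H=\sum_i(-h^2\partial_i^2+\sin^2x_i)+\sum_{i<j}w(x_i-x_j),\qquad H_c=g\sum_{i<j}\delta(x_i-x_j).$$

A *configuration* $X$ assigns a lattice minimum $X_i$ to each atom. The size of the interatomic forces and their derivatives is measured by

$$\lambda(X)=\max_i\sum_{j\ne i}\ \max_{1\le k\le5}\ \sup_{|a|\le2\pi}|w^{(k)}(X_i-X_j+a)|.$$

If no site holds more than $n$ atoms, (2) gives $\lambda(X)\le Cnw_0$ for every $R_c$. We call $X$ *admissible* if $\lambda(X)\le\lambda_0$, a small fixed constant.

To isolate the well belonging to $X$, fix two smooth odd functions $z$ and $\kappa$ with

$$z(\xi)=2\tan(\xi/2),\qquad \kappa(\xi)=\xi\qquad\text{for }|\xi|\le3\pi/4.$$

We require that $z'\ge1$, that $z'$ is constant for large $|\xi|$, and that $\kappa$ has compact support with $|\kappa|\le\pi$. Then $\sigma=z/z'$ equals $\sin\xi$ for $|\xi|\le3\pi/4$, and $\xi\sigma(\xi)\ge c\xi^2$ everywhere. On $\mathbb R^N$, define

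$$H_X=-h^2\Delta+V_X,\qquad V_X=\sum_i\sigma(\xi_i)^2+U^X,$$

$$U^X=\sum_{i<j}w\big(X_i-X_j+\kappa(\xi_i)-\kappa(\xi_j)\big).$$

With $\xi=x-X$, the operators $H_X$ and $H$ agree on the box $\max_i|\xi_i|\le3\pi/4$. Let $\psi_X>0$ be the normalized ground state of $H_X$, with energy $\varepsilon_X$. Its contact energy is

$$\varepsilon^c_X=g\sum_{i<j,\ X_i=X_j}\int\delta(\xi_i-\xi_j)\,\psi_X^2.$$

Suppose $Y$ is obtained from $X$ by moving atom $l$ one site to the right. Write $\xi=(\xi_l,y)$, where $y$ collects the coordinates of the other atoms, the *spectators*. The hopping amplitude is the Bardeen–Herring flux [16] through the middle of the barrier,

$$t_{XY}=t_{YX}=h^2\int\big[\psi_X(\tfrac\pi2,y)\,\partial_l\psi_Y(-\tfrac\pi2,y)-\psi_Y(-\tfrac\pi2,y)\,\partial_l\psi_X(\tfrac\pi2,y)\big]dy. \tag{3}$$

Its value for $w=0$ is denoted by $J$.

These quantities are unchanged by relabelling the atoms, so they are functions of the occupations. On the admissible Fock states, define

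$$H_{\rm Hub}=\varepsilon(\hat n)+\varepsilon^c(\hat n)-\sum_p\big[\hat a_{p+1}^\dagger\,t_p(\hat n)\,\hat a_p+{\rm h.c.}\big]. \tag{4}$$

With this operator ordering, the argument of $t_p$ counts the spectators.

### 2.3. Validity of the model

**Theorem 1.** *There are constants $\lambda_0,c_0,h_0>0$ such that the following holds whenever*

$$h\le h_0,\qquad(1+\nu)w_0\le c_0,\qquad N\le e^{c_0/h},\qquad0\le g\le J^{3/4}.$$

*(a) Let $E_0\le E_1\le\dots$ be the bosonic eigenvalues of $H_g$, and $\tilde E_0\le\tilde E_1\le\dots$ those of $H_{\rm Hub}$. If either $E_k$ or $\tilde E_k$ is at most $E_0+0.9\hbar\omega$, then*

$$|E_k-\tilde E_k|\le J^{4/3}.$$

*(b) There is an isometry $\mathcal V$ from lattice states to continuum states such that every normalized $\Psi$ in the spectral subspace $H_g\le E_0+0.9\hbar\omega$ satisfies*

$$\|e^{-i\tau H_g}\Psi-\mathcal Ve^{-i\tau H_{\rm Hub}}\mathcal V^*\Psi\|\le J^{2/3}+|\tau|J^{4/3}.$$

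The ratio $W_{\rm eff}/\hbar\omega=w_0/2h$ may diverge as $h\to0$. The ratio of the contact energy to $J$ may also diverge. Theorem 3 below gives $t_{XY}\ge Je^{-C\lambda_0/h}$, so the error in (a) is exponentially smaller than every hopping amplitude in (4).

## 3. Localized many-body states

In this section and the next, $N$ is arbitrary. Subscripts on $f,u,v,G,U$ denote derivatives. For a list of indices $I=(i_1,\dots,i_k)$, write $f_I=\partial_{i_1}\cdots\partial_{i_k}f$, and set

$$|f|_k=\max_{i_1}\sum_{i_2,\dots,i_k}\sup|f_I|,\qquad\|f\|_K=\sum_{k=1}^K|f|_k,\qquad[f]_K=\sum_{1\le|I|\le K}\sup|f_I|.$$

The seminorm $\|\cdot\|_K$ measures size per atom, and $[\,\cdot\,]_K$ measures total size.

Write $\lambda=\lambda(X)$, or $\lambda=\max\{\lambda(X),\lambda(Y)\}$ when a hop is considered. A hop changes only the pairs containing atom $l$. Therefore

$$\|U^X\|_5\le C\lambda,\qquad[U^Y-U^X]_4\le C\lambda. \tag{5}$$

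### 3.1. Bounds uniform in the atom number

Fix $K\le6$, a small constant $\eta$, and a smooth function $b$ with $\|b-\sigma\|_{C^K}=O(h)$. For $|f|_1\le\eta$, define

$$\mathcal D_f=-h\Delta+2\sum_i\big(b(\xi_i)+f_i\big)\partial_i,\qquad\mathcal D_f^I=\mathcal D_f+2\sum_{a=1}^kb'(\xi_{i_a}).$$

The weight $z'_I=\prod_az'(\xi_{i_a})$ lies between $1$ and $C$. The identity $(\sigma z')'=z'$ gives

$$\mathcal D_f^Iz'_I\ge\big(2k-C(h+\eta)\big)z'_I\ge\Lambda z'_I,\qquad\Lambda=2-C(h+\eta).$$

Let $v$ be a bounded solution of $(\partial_\tau+\mathcal D_f^I)v=F$, where $f$ may depend on $\tau$. The drift grows at most linearly, so the parabolic comparison principle applies. Comparison with multiples of $z'_I$ yields

$$\sup\frac{|v(\tau)|}{z'_I}\le e^{-\Lambda\tau}\sup\frac{|v(0)|}{z'_I}+\int_0^\tau e^{-\Lambda(\tau-s)}\sup|F(s)|\,ds. \tag{6}$$

In particular, $\sup|v|\le C\sup|F|$ for stationary solutions. No convexity of the well is required.

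**Lemma 1.** *Let $S'=b$, and let $G$ be smooth and bounded, with $\|G\|_K$ below a small constant. The ground state of*

$$\sum_i\big[-h^2\partial_i^2+b(\xi_i)^2-hb'(\xi_i)\big]+G$$

*has the form $\exp\{-[\sum_iS(\xi_i)+u]/h\}$, with $\|u\|_K\le C\|G\|_K$. If $\mu$ is its energy, then*

$$-h\Delta u+2\sum_ib(\xi_i)u_i+|\nabla u|^2=G-\mu. \tag{7}$$

*Proof.* Equation (7) follows by substitution. To obtain the bound, evolve $\exp[-\sum_iS(\xi_i)/h]$ for imaginary time $\tau/h$. The corresponding function $u(\tau)$ solves

$$\partial_\tau u+\mathcal D_0u+|\nabla u|^2=G,\qquad u(0)=0.$$

By the Feynman–Kac formula, $e^{-u(\tau)/h}$ is the expectation of $\exp(-h^{-1}\int_0^\tau G)$ along the diffusion generated by $-\mathcal D_0$. This diffusion has additive noise, and its drift has bounded derivatives. Differentiating the formula shows that $\|u(\tau)\|_K$ is finite and continuous in $\tau$.

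For $|I|=k$, differentiation of the equation expresses $(\partial_\tau+\mathcal D_u^I)u_I$ as $G_I$ plus a bounded number of terms of two types:

- Terms $b^{(r)}(\xi_i)u_{iI'}$, where $I'$ is obtained from $I$ by deleting $r\ge2$ entries equal to $i$. Their sum over $i_2,\dots,i_k$ is at most $C|u|_{k-r+1}$.
- Terms $\sum_ju_{jI'}u_{jI''}$, where $I',I''$ split $I$ into two nonempty lists. Their sum is at most $|u|_{|I'|+1}|u|_{|I''|+1}$.

Let $a(\tau)=\sup_{s\le\tau}\|u(s)\|_K$. As long as $a\le\eta$, estimate (6) and induction on $k$ give

$$a\le C_1(\|G\|_K+a^2).$$

Since $a(0)=0$, continuity gives $a\le2C_1\|G\|_K$ for all times, provided $\|G\|_K$ is small.

The operator has compact resolvent. The normalized evolving state therefore converges to its positive ground state, locally with all derivatives by elliptic regularity. The bound passes to the limit. ∎

First apply the lemma with $N=1$, $b=\sigma$, $G=h\sigma'$ and $K=6$. Write the normalized ground state of $-h^2\partial^2+\sigma^2$ as $\phi=e^{-S/h}$, with energy $e_0=O(h)$. Then $S$ is even and $\|S'-\sigma\|_{C^5}=O(h)$.

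From now on, $S$ denotes this function and $b=S'$. We also set $S_0(\xi)=\int_0^\xi\sigma$, which equals $1-\cos\xi$ for $|\xi|\le3\pi/4$.

**Lemma 2.** *Let $3\le K\le5$ and $\|f\|_K\le\eta$.*

*(a) Suppose that $v$ has bounded derivatives and $\mathcal D_fv=G+{\rm const}$, or that $(\partial_\tau+\mathcal D_f)v=G$ with $v(0)=0$. Then*

$$|v|_1\le C|G|_1,\qquad[v]_{K-1}\le C[G]_{K-1}.$$

*(b) Let $\langle\cdot\rangle_f$ be the average with weight proportional to $e^{-2f/h}\prod_i\phi(\xi_i)^2$. In the corresponding $L^2$ space, $\mathcal D_f$ has spectral gap at least $2-C(h+\eta)$.*

*Proof.* (a) Differentiation again produces the lower-order terms $b^{(r)}v_{iI'}$. The other terms are $\sum_jf_{jI'}v_{jI''}$, with $I'$ nonempty. Summed over all $I$, these are at most $C\eta[v]_{K-1}$. Estimate (6) and induction give

$$[v]_{K-1}\le C\big([G]_{K-1}+\eta[v]_{K-1}\big),$$

with suprema over time in the parabolic case. The last term can be absorbed. Similarly, $|v|_1\le C(|G|_1+\eta|v|_1)$.

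(b) For $v(\tau)=e^{-\tau\mathcal D_f}G$, we have

$$(\partial_\tau+\mathcal D_f^{(i)})v_i=-2\sum_jf_{ij}v_j.$$

Estimate (6) and Gronwall's inequality give

$$|v(\tau)|_1\le Ce^{-(\Lambda-C\eta)\tau}|G|_1.$$

Thus $v(\tau)\to\langle G\rangle_f$ at this exponential rate, both pointwise and in $L^2$. This holds for a dense set of $G$, and $\mathcal D_f$ is self-adjoint. The spectral theorem gives the gap. ∎

Now apply Lemma 1 with $G=U^X$ and $K=5$. Subtracting the equations (7) for $X$ and $Y$ gives

$$\mathcal D_f(u^Y-u^X)=U^Y-U^X+{\rm const},\qquad f=\tfrac12(u^X+u^Y).$$

By (5) and Lemma 2(a), admissible configurations therefore satisfy

$$\psi_X=e^{-u^X/h}\prod_i\phi(\xi_i),\qquad\|u^X\|_5\le C\lambda,\qquad[u^Y-u^X]_4\le C\lambda. \tag{8}$$

The operator $H_X-\varepsilon_X$ is unitarily equivalent to $h\mathcal D_{u^X}$. Hence, for small $h$ and $\lambda_0$,

$$H_X\ge\varepsilon_X+1.95h\,\big(1-|\psi_X\rangle\langle\psi_X|\big). \tag{9}$$

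Finally, the marginal of $\psi_X^2$ in any set of coordinates is bounded by the product, over those coordinates, of

$$q(\xi_i)=Ch^{-1}\exp\big\{-[2S_0(\xi_i)-C(h+\lambda)|\xi_i|]/h\big\}. \tag{10}$$

Indeed, condition on the other coordinates and use $|u^X|_1\le C\lambda$ and $|S'-S_0'|\le Ch$. The normalizing integral is bounded below by restricting each remaining coordinate to $|\xi_i|\le h$.

### 3.2. A uniform Laplace formula

The usual Laplace expansion has an error that grows with $N$. For local changes of the exponent, this growth can be avoided. Define

$$Z[f]=\ln\int e^{-2f/h}\prod_i\phi(\xi_i)^2\,d\xi,\qquad M[f]=\min_\xi\Big[\sum_iS(\xi_i)+f(\xi)\Big].$$

**Lemma 3.** *If $\|f\|_3\le\eta$, then $\sum_iS+f$ has exactly one critical point $\xi^f$, and $\|\xi^f\|_{\ell^\infty}\le C|f|_1$. If also $\|f+G\|_3\le\eta$, then*

$$\|\xi^{f+G}-\xi^f\|_{\ell^1}\le C[G]_1,\qquad M[f+G]-M[f]=\int_0^1G(\xi^{f+sG})\,ds, \tag{11}$$

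$$Z[f+G]-Z[f]=-\frac2h\big(M[f+G]-M[f]\big)+O([G]_2). \tag{12}$$

*Proof.* Since $|b(\xi)|\ge c|\xi|$, every critical point lies in the stated cube. There the Hessian is $1+O(h+\eta)$ in the $\ell^1$ operator norm. This proves uniqueness. Differentiating the critical point and the minimum value along $f+sG$ gives (11).

Next, solve $(\partial_\tau+\mathcal D_f)v=G$ with $v(0)=0$. The drift vanishes at $\xi^f$, so Lemma 2(a) gives

$$\partial_\tau v(\xi^f)=G(\xi^f)+h\Delta v(\xi^f)=G(\xi^f)+O(h[G]_2).$$

But $\partial_\tau v=e^{-\tau\mathcal D_f}G$ tends to $\langle G\rangle_f$. Thus

$$\langle G\rangle_f=G(\xi^f)+O(h[G]_2).$$

Use this with $f+sG$ in place of $f$, and integrate $\partial_sZ[f+sG]=-(2/h)\langle G\rangle_{f+sG}$. ∎

## 4. Hubbard parameters

### 4.1. Bare hopping and contact interaction

Without interactions, (3) gives

$$J=2h\,b(\pi/2)\,\phi(\pi/2)^2.$$

This has the familiar deep-lattice form $J=4\sqrt{h/\pi}\,e^{-2/h}(1+o(1))$ [17].

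Each pair of atoms on a common site contributes to $\varepsilon_X^c$ the energy

$$\frac{g}{\sqrt{2\pi h}}\big(1+O(h+\lambda)\big).$$

To prove this, put $r=\xi_i-\xi_j$ and $s=(\xi_i+\xi_j)/2$. By (10), restricting to $|r|,|s|\le1/2$ causes an exponentially small error. In that region, $-h\ln\psi_X$ is even and uniformly convex in $r$, with second derivative

$$\tfrac12\cos s\cos(r/2)+O(h+\lambda).$$

The one-dimensional Laplace method gives

$$\psi_X^2\big|_{r=0}=(2\pi h)^{-1/2}\big(1+O(h+\lambda+s^2)\big)\int_{-1/2}^{1/2}\psi_X^2\,dr.$$

Integration by parts gives $\langle\xi_i(b(\xi_i)+u^X_i)\rangle_{u^X}=h/2$, and hence $\langle\xi_i^2\rangle_{u^X}\le C(h+\lambda^2)$. Integrating the previous display over the remaining coordinates proves the claim.

### 4.2. Soft-core potential: density-density interactions

**Theorem 2.** *For every $N$ and every admissible $X$,*

$$\varepsilon_X=Ne_0+\sum_{i<j}\Big(w+\frac h2w''\Big)(X_i-X_j)-\frac14\sum_i\Big(\sum_{j\ne i}w'(X_i-X_j)\Big)^2+\rho_X, \tag{13}$$

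*where $|\rho_X|\le CN\lambda(h+\lambda)^2$. If $Y$ is admissible and differs from $X$ by one hop, then*

$$|\rho_Y-\rho_X|\le C\lambda(h+\lambda)^2.$$

*Proof.* Drop the superscript $X$. Evaluate (7) and its first two derivatives at $\xi=0$, using $b(0)=b''(0)=0$:

$$\begin{aligned}
\varepsilon_X-Ne_0&=U+h\Delta u-|\nabla u|^2,\\
2b'(0)u_i&=U_i+h\Delta u_i-2\nabla u\cdot\nabla u_i,\\
4b'(0)u_{ii}&=U_{ii}+h\Delta u_{ii}-2\nabla u\cdot\nabla u_{ii}-2|\nabla u_i|^2.
\end{aligned}$$

Write $u_i=U_i/2+\alpha_i$ and $u_{ii}=U_{ii}/4+\beta_i$. Since $b'(0)=1+O(h)$, equation (8) gives $\alpha_i,\beta_i=O(\lambda(h+\lambda))$. Substitution yields (13), with

$$\rho_X=\sum_i\big[h\beta_i-\alpha_i(U_i+\alpha_i)\big].$$

This proves the first bound.

For the second, subtract the expressions for $X$ and $Y$. Each term in the difference of $\alpha_i$ or $\beta_i$ contains a derivative of $u^Y-u^X$. The last estimate in (8) therefore gives

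$$\sum_i\big(|\alpha_i^Y-\alpha_i^X|+|\beta_i^Y-\beta_i^X|\big)\le C\lambda(h+\lambda).$$

Together with (5), this proves the claim. ∎

In physical units, (13) assigns to two atoms at distance $r=pd$ the coupling

$$W_p=W(r)+\frac{\hbar}{2m\omega}W''(r)-\frac{W'(r)^2}{m\omega^2}.$$

It also assigns to each triple the coupling

$$W^{(3)}_{ijk}=-\frac1{m\omega^2}\big[W'(r_{ij})W'(r_{ik})+W'(r_{ji})W'(r_{jk})+W'(r_{ki})W'(r_{kj})\big],$$

where the separations are signed. This has the form of a phonon-mediated interaction [18].

Well inside the core, $W''\propto r^4$ and $W'\propto r^5$. The plateau of nearly equal couplings found in [4] therefore survives the inclusion of all bands. At fixed $r$, the force $|W'(r)|$ is largest when $R_c=r$, where it equals $3W_{\rm eff}/2r$. The force-dependent corrections thus peak where the interband amplitudes of [4] do.

### 4.3. Soft-core potential: density-assisted tunnelling

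Let $D_X$ be the Agmon distance from the minimum of $V_X$:

$$D_X(\xi)=\inf\int\sqrt{V_X-\min V_X}\;|d\xi'|.$$

The infimum is over paths from that minimum to $\xi$. Define the action

$$\mathcal A_{XY}=\min_y\big[D_X(\tfrac\pi2,y)+D_Y(-\tfrac\pi2,y)\big].$$

It is independent of $h$ and includes the recoil of all spectators.

**Theorem 3.** *For every $N$ and every hop between admissible configurations,*

$$t_{XY}=J\exp\Big[-\frac{\mathcal A_{XY}-2}{h}+O(\lambda)\Big]. \tag{14}$$

*If the hop is from site $0$ to site $1$, and $n_p$ spectators occupy site $p$, then*

$$t_{XY}=J\exp\Big[-\sum_p\gamma_pn_p+O\Big(\lambda+\frac{\lambda^2}h\Big)\Big], \tag{15}$$

*where, in physical units,*

$$\gamma_p=-\frac1{\hbar\omega}\int_0^dW'(x-pd)\,\ln\tan\frac{\pi x}{2d}\;dx. \tag{16}$$

*Proof. Step 1: the flux integral.* Define a function independent of $\xi_l$ by

$$f(\xi)=\tfrac12\big[u^X(\tfrac\pi2,y)+u^Y(-\tfrac\pi2,y)\big].$$

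Inserting (8) into (3) gives

$$t_{XY}=J\big(1+O(\lambda)\big)e^{Z[f]}.$$

Set $\tilde u^X(\xi)=u^X(\kappa(\xi_l),y)$, and likewise for $Y$. By (8),

$$[f-\tilde u^X]_2+[f-\tilde u^Y]_2\le C\lambda. \tag{17}$$

Here we used that changing $\xi_l$ by a bounded amount changes $u_I$ by at most $C\sup|u_{lI}|$.

The minimizers lie where $\kappa$ is the identity, so $M[\tilde u^X]=M[u^X]$. Normalization gives $Z[u^X]=0$. The difference $\tilde u^X-u^X$ vanishes for $|\xi_l|\le3\pi/4$ and is $O(\lambda|\xi_l|)$ elsewhere. Hence (10) gives $Z[\tilde u^X]=O(\lambda)$. The same statements hold for $Y$.

Apply (12) to compare $f$ with each of $\tilde u^X$ and $\tilde u^Y$, and average the results:

$$\ln(t_{XY}/J)=-\mathcal B_h/h+O(\lambda),\qquad\mathcal B_h=2M[f]-M[u^X]-M[u^Y]. \tag{18}$$

The quantity $\mathcal B_h$ is unchanged by adding constants to $S$, $u^X$ or $u^Y$.

*Step 2: the classical limit.* Keep $U^X$ fixed and let $h\to0$. The number $\mu$ in (7) stays between $\inf U^X$ and $\sup U^X$. By (8) and the Arzelà–Ascoli theorem, a subsequence of $u^X-u^X(0)$ converges locally in $C^4$. Its limit $v^X$ satisfies $\|v^X\|_4\le C\lambda$ and

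$$2\sum_i\sigma(\xi_i)v^X_i+|\nabla v^X|^2=U^X-\mu_0. \tag{19}$$

Thus $F=\sum_iS_0(\xi_i)+v^X$ obeys $|\nabla F|^2=V_X-\mu_0$. As in Lemma 3, $F$ is coercive and has just one critical point. That point is therefore the unique minimum of $V_X$, and $\mu_0=\min V_X$.

The change of $F$ along any path is at most its Agmon length, with equality along gradient lines. All descending gradient lines tend to the minimum. Hence $D_X=F-\min F$.

Form $\mathcal B_0$ as in (18), using $S_0,v^X,v^Y$. Since $S_0(\pm\pi/2)=1$, we obtain

$$\mathcal B_0=\mathcal A_{XY}-2.$$

*Step 3: comparison of $\mathcal B_h$ and $\mathcal B_0$.* Subtract (19) from (7), dropping the superscript:

$$\mathcal D_{(u+v)/2}(u-v)=h\Delta v-2\sum_i(b-\sigma)(\xi_i)v_i+{\rm const}.$$

The first estimate of Lemma 2(a) gives $|u-v|_1\le Ch\lambda$.

Interpolate linearly from $(S_0,v^X,v^Y)$ to $(S,u^X,u^Y)$. The derivative of each minimum in (18) is the increment of the minimized function, evaluated at its minimizer. The proof of (11) and the bound (17) apply throughout the interpolation. The three minimizers are therefore within $C\lambda$ of each other in $\ell^1$.

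It follows that the increment of $S$ contributes at most $C\lambda\sup|S'-S_0'|$ to the derivative. Each increment $u-v$ contributes at most $(\pi/2+C\lambda)|u-v|_1$. Hence

$$|\mathcal B_h-\mathcal B_0|\le Ch\lambda,$$

which proves (14).

*Step 4: expansion of the action.* All minimizers are $O(\lambda)$ in $\ell^\infty$. Equations (11) and (17), applied at $h=0$, give

$$\mathcal B_0=v^X(\tfrac\pi2,0)-v^X(0,0)+v^Y(-\tfrac\pi2,0)-v^Y(0,0)+O(\lambda^2).$$

On the axis $y=0$, the derivative of (19) reads

$$\partial_l(2\sigma v_l)=U_l+O(\lambda^2).$$

Consequently, for $|\xi_l|\le\pi/2$,

$$v_l(\xi_l,0)=\frac{U(\xi_l,0)-U(0,0)}{2\sin\xi_l}+O(\lambda^2).$$

Put $\mathcal U(x)=\sum_pn_pw(x-\pi p)$. Then

$$\begin{aligned}
\mathcal B_0&=\int_0^{\pi/2}\frac{\mathcal U(x)-\mathcal U(0)}{2\sin x}\,dx+\int_{\pi/2}^{\pi}\frac{\mathcal U(x)-\mathcal U(\pi)}{2\sin x}\,dx+O(\lambda^2)\\
&=-\frac12\int_0^\pi\mathcal U'(x)\ln\tan\frac x2\,dx+O(\lambda^2).
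\end{aligned}$$

The last step is integration by parts. Dividing by $h=\hbar\omega/2$ proves (15) and (16). ∎

At bounded site occupation, (14) has vanishing relative error whenever $W_{\rm eff}\ll V_0$. The explicit formula (15) has vanishing relative error whenever $W_{\rm eff}\ll\sqrt{\hbar\omega V_0}$. Both ranges extend far above the band gap. A lowest-band Wannier amplitude is affine in $W_{\rm eff}$ and cannot reproduce this exponential dependence.

To see which spectators matter, let $L\to\infty$ and introduce

$$k(x)=-\int_0^x\ln\tan\frac s2\,ds=2\sum_{j\ge1,\ j\ {\rm odd}}\frac{\sin jx}{j^2}.$$

This function is positive on $(0,\pi)$, symmetric about $\pi/2$, and zero at both ends. Its integral is $7\zeta(3)/2$. Another integration by parts gives

$$\gamma_p=-\frac1{2h}\int_0^\pi k(x)\,w''(x-\pi p)\,dx. \tag{20}$$

The curvature of (1) changes sign at $r_*=(5/7)^{1/6}R_c$. Thus the factor $e^{-\gamma_p}$ suppresses hopping if the whole bond lies within $r_*$ of the spectator. It enhances hopping if the whole bond lies beyond $r_*$.

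For $R_c\gg d$, expansion about the middle of the bond gives

$$\gamma_p=-\frac{7\zeta(3)}{2\pi^2}\,\frac{d^2\,W''\big((p-\frac12)d\big)}{\hbar\omega}+O\Big(\frac{W_{\rm eff}}{\hbar\omega}\frac{d^4}{R_c^4}\Big).$$

In units of $W_{\rm eff}/\hbar\omega$, the largest coefficients are of order $(d/R_c)^2$ and occur on either side of $r_*$. The usual bond-charge coefficients $\gamma_0=\gamma_1$ are only of order $(d/R_c)^6$.

### 4.4. An example and the scales for rubidium

The exponential law is visible directly in the continuum spectrum. Take $N=2$, $L=3$, $R_c=d$ and $g=0$, and let $h\to0$ at fixed $W_{\rm eff}/\hbar\omega>0$.

By (13), the three singly occupied Fock states lie below the doubly occupied ones by an energy of order $h$. They are degenerate by symmetry and mutually coupled by $-t$. Their levels are therefore shifted by $-2t,t,t$, up to $O(J^2/h)$. Theorems 1 and 3 give

$$E_1-E_0=3Je^{-\gamma_2}\big(1+O(h)\big).$$

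Every periodic image of the spectator is farther than $r_*$ from the bond, so $\gamma_2<0$ by (20). The repulsion increases the splitting exponentially in $W_{\rm eff}/\hbar\omega$.

Interactions at the band-gap scale arise naturally. For $^{87}$Rb with the spacing $d=2\,\mu$m considered in [4], $E_R/2\pi\hbar\approx143$ Hz. At $V_0=10E_R$, this gives $\omega/2\pi\approx0.9$ kHz. A Rabi frequency $\Omega/2\pi=10$ MHz and a detuning $|\Delta|/2\pi=100$ MHz give

$$W_{\rm eff}=\frac{\hbar\Omega^4}{8|\Delta|^3}=2\pi\hbar\times1.25\ {\rm kHz},$$

which already exceeds the gap. These numbers only indicate the scales. Our asymptotic regime requires a deeper lattice.

## 5. Conclusion

We have derived an extended Hubbard model for Rydberg-dressed atoms that includes all bands and remains accurate below the tunnelling scale when the interaction exceeds the band gap. Its hopping amplitudes are determined by a classical action, with errors independent of the atom number. At the band-gap scale they depend exponentially on the occupations, and the largest coefficients belong to sites near the edge of the core.

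The results are asymptotic, and we have not evaluated the constants. They do not replace numerical calculations in shallow lattices. Theorem 1 uses the exact single-well energies $\varepsilon_X$ and fluxes $t_{XY}$, whose expansions have the larger remainders stated in Theorems 2 and 3. Those two theorems hold for all $N$, but Theorem 1 does not cover $N\to\infty$ at fixed depth. The pair potential (1) is taken as given, and Rydberg decay is not included.

## Appendix. Proof of Theorem 1

We choose $\lambda_0$, then $c_0$, then $h_0$ sufficiently small. The notation $\tilde O(e^{-a/h})$ means a bound $e^{-(a-\delta)/h}$, where these choices make $\delta>0$ as small as desired. It absorbs fixed powers of $N$ and $1/h$.

We work with labelled atoms. Every construction commutes with permutations, so the conclusions restrict to bosons.

### A.1. Trial states

Take a smooth cutoff $0\le\chi\le1$, equal to one for $|\xi|\le2\pi/3$ and supported in $|\xi|<3\pi/4$. For admissible $X$, define

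$$\Phi_X=\psi_X\prod_i\chi(\xi_i),\qquad r_X=(H-\varepsilon_X)\Phi_X=\sum_ir_{X,i}.$$

Here $r_{X,i}$ contains the derivatives of $\chi(\xi_i)$. It is supported in $|\xi_i|\ge2\pi/3$, and (8) gives $|r_{X,i}|\le C\psi_X$. Since $S_0(2\pi/3)=3/2$, estimate (10) shows that

$$1-\|\Phi_X\|^2,\qquad\|r_X\|^2,\qquad\langle\Phi_X,r_X\rangle$$

are all $\tilde O(e^{-3/h})$.

The boxes around two configurations overlap only if each atom has moved by at most one site. For given $X$, at most $(2N)^k$ such configurations differ from it in $k$ coordinates. On the overlap, each of those coordinates satisfies

$$S_0(\xi)+S_0(\pi-\xi)=2.$$

Apply Cauchy–Schwarz in the other coordinates, followed by (10). The integral of $\psi_X\psi_Y$ over the overlap is then at most $[\tilde O(e^{-2/h})]^k$. All configurations with $k\ge2$ together contribute $\tilde O(e^{-4/h})$.

We will use the following consequence. Suppose $F_X$ is supported in the box around $X$, with $|F_X|\le CN\psi_X$. Schur's test for the Gram matrix gives

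$$\Big\|\sum_Xa_XF_X\Big\|^2\le\Big[(2N+1)\max_X\|F_X\|^2+\tilde O(e^{-4/h})\Big]\sum_X|a_X|^2. \tag{A1}$$

Define maps $T|X\rangle=\Phi_X$ and $\mathcal R|X\rangle=r_X$. Then

$$HT=T\varepsilon+\mathcal R,\qquad\|\mathcal R\|=\tilde O(e^{-3/(2h)}),\qquad\|\varepsilon\|\le CN^2. \tag{A2}$$

### A.2. The interaction matrix

For neighbouring $X,Y$, let $B_{YX}$ be the integral of $\Phi_X\Phi_Y$ over the $Y$ side of their mid-plane. Set all other entries of $B$ to zero. The preceding estimates give

$$\|B\|=\tilde O(e^{-2/h}),\qquad T^*T=1+B+B^*+\tilde O(e^{-3/h}).$$

Green's identity on the $Y$ side gives

$$\langle\Phi_Y,r_X\rangle=-t_{XY}+(\varepsilon_Y-\varepsilon_X)B_{YX}+\tilde O(e^{-3/h}).$$

The remainder has three sources: $\Phi_Yr_X$ on the $X$ side, $\Phi_Xr_Y$ on the $Y$ side, and removal of the cutoffs from the flux. Each requires some spectator to have $|\xi_i|\ge2\pi/3$, so (10) bounds it as stated.

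By Schur's test,

$$T^*HT=(1+B+B^*)\varepsilon-t+[\varepsilon,B]+\tilde O(e^{-3/h}).$$

For the contact term, apply (10) to the two colliding coordinates and to those that differ between $X$ and $Y$. This gives

$$T^*H_cT=\varepsilon^c+g\,\tilde O(e^{-2/h}).$$

Set $\tilde T=T(1-B)$. In $\tilde T^*\tilde T$, the terms linear in $B$ cancel. In $\tilde T^*H\tilde T$, the products of $\varepsilon$ with a single $B$ or $B^*$ cancel. Also $\|t\|=\tilde O(e^{-2/h})$ and $\|\varepsilon^c\|=\tilde O(e^{-3/(2h)})$. The isometry $\mathcal V=\tilde T(\tilde T^*\tilde T)^{-1/2}$ therefore satisfies

$$\mathcal V^*H_g\mathcal V=\varepsilon+\varepsilon^c-t+\tilde O(e^{-3/h}). \tag{A3}$$

On symmetric states, $\varepsilon+\varepsilon^c-t$ is $H_{\rm Hub}$. Put $P=\mathcal V\mathcal V^*$ and $Q=1-P$. The range of $P$ is that of $T$.

### A.3. A lower bound on the remaining states

Let $\mathcal E_N$ be the ground energy of $H$. Let $\mathcal E(x)$ be the ground energy of $N-1$ atoms in the additional potential $\sum_jw(x-x_j)$.

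The unperturbed $(N-1)$-atom ground state is unique, so its density is lattice periodic. Using it as a trial state, (2) gives

$$\mathcal E(x)\le\mathcal E_{N-1}+C\nu w_0R.$$

In the state attaining $\mathcal E(x)$, the mean additional potential is consequently at most $C\nu w_0R$.

Add an atom in the normalized state $\chi\phi$ at the site nearest to $x$. Its one-body energy is $O(h)$. By (2), its interaction exceeds that of an atom fixed at $x$ by at most a factor $1+C/R$. Thus

$$\mathcal E_N\le\mathcal E(x)+C(h+c_0).$$

Dropping the kinetic energy of any one atom $i$, we obtain

$$H\ge\mathcal E_N+\sin^2x_i-C(h+c_0), \tag{A4}$$

$$H\ge\mathcal E_N+\sum_{j\ne i}w(x_i-x_j)-C(h+c_0R). \tag{A5}$$

To combine the inequalities (A4), use the partition of unity

$$\zeta_i^2=\frac{e^{\sin^2x_i/(2h)}}{\sum_je^{\sin^2x_j/(2h)}}.$$

Direct differentiation gives $h^2\sum_i|\nabla\zeta_i|^2\le1/16$. The entropy of the weights $\zeta_i^2$ is at most $\ln N$, so

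$$\sum_i\zeta_i^2\sin^2x_i\ge\max_i\sin^2x_i-2h\ln N.$$

The localization identity $H=\sum_i\zeta_iH\zeta_i-h^2\sum_i|\nabla\zeta_i|^2$ now yields

$$H\ge\mathcal E_N+\max_i\sin^2x_i-\tfrac18. \tag{A6}$$

Next choose $\theta^2+\bar\theta^2=1$, where both are smooth functions of $\max_i{\rm dist}(x_i,\pi\mathbb Z)$. Let $\theta=1$ when this distance is at most $\pi/4$, and $\theta=0$ when it is at least $\pi/3$. The distance is 1-Lipschitz, so the localization error is $O(h^2)$ for every $N$.

Decompose $\theta=\sum_X\theta_X$ into its disjoint pieces. There are three cases:

- On the support of $\bar\theta$, (A6) bounds the energy below by $\mathcal E_N+3/8$.
- If $X$ is not admissible, (2) shows that some fixed atom has $\sum_{j\ne i}w(x_i-x_j)\ge cR\lambda_0$ throughout the support of $\theta_X$. Then (A5) bounds the energy below by $\mathcal E_N+c_1$, for a constant $0<c_1\le3/8$.
- If $X$ is admissible, $H=H_X$ on the support of $\theta_X$, and (9) applies.

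Let $\varepsilon_*$ be the smallest admissible $\varepsilon_X$. Applying these bounds to the ground state shows that admissible configurations exist and that $\mathcal E_N\ge\varepsilon_*-Ch^2$. Hence

$$H\ge\varepsilon_*+1.95h-Ch^2-1.95h\sum_{X\ {\rm admissible}}|\theta_X\psi_X\rangle\langle\theta_X\psi_X|.$$

For states in the range of $Q$, we may replace $\theta_X\psi_X$ by $\theta_X\psi_X-\Phi_X$. This difference vanishes unless some $|\xi_i|\ge\pi/4$. By (10) and (A1), the resulting sum has exponentially small norm. Therefore

$$H_g\ge H\ge\varepsilon_*+1.9h\qquad\text{on the range of }Q. \tag{A7}$$

### A.4. Spectrum and dynamics

The one-dimensional Sobolev inequality, applied in each coordinate, gives the form bound

$$0\le H_c\le CgNh^{-1}(H+N).$$

Combine it with (A2) and Cauchy–Schwarz for the form $H_c$. For $\Psi_1=P\Psi$ and $\Psi_2=Q\Psi$, we obtain

$$|\langle\Psi_2,H_g\Psi_1\rangle|\le\vartheta\,\|\Psi_1\|\,\langle\Psi_2,(H+N)\Psi_2\rangle^{1/2},\qquad\vartheta=\tilde O(e^{-3/(2h)}). \tag{A8}$$

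With $a=h^2/N^2$, twice this expression is at most

$$a^{-1}\vartheta^2\|\Psi_1\|^2+a\langle\Psi_2,(H+N)\Psi_2\rangle.$$

Equations (A3) and (A7) and the min–max principle now give

$$\min\big\{\tilde E_k-\tilde O(e^{-3/h}),\ \varepsilon_*+1.9h-Ch^2\big\}\le E_k\le\tilde E_k+\tilde O(e^{-3/h}).$$

Here $\tilde E_k=\infty$ beyond the dimension of the lattice space. In particular, $E_0\le\varepsilon_*+0.05h$. Since $0.9\hbar\omega=1.8h$ and $\tilde O(e^{-3/h})\le J^{4/3}$, part (a) follows.

For part (b), let $\Pi$ project onto the stated energy window. Let $A$ be the operator defined by the form $H_g$ on the range of $Q$, and put $\Gamma=QH_gP$. Then (A7) and (A8) give

$$A-E_0\ge1.85h,\qquad\|(A+N)^{-1/2}\Gamma\|\le\vartheta.$$

Because $\Pi$ commutes with $H_g$,

$$(A-E_0)Q\Pi-Q\Pi(H_g-E_0)=-\Gamma\Pi.$$

Iteration yields

$$Q\Pi=-\sum_{n\ge0}(A-E_0)^{-n-1}\Gamma\,\Pi(H_g-E_0)^n.$$

The series converges geometrically, with ratio at most $1.8/1.85$. Hence

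$$\|(A+N)^{1/2}Q\Pi\|=\tilde O(e^{-3/(2h)}).$$

The component of $e^{-i\tau H_g}\Psi$ outside the range of $P$ is therefore at most $J^{2/3}$ at all times. Its coupling back to that range has norm at most

$$\|\Gamma^*Q\Pi\|=\tilde O(e^{-3/h}).$$

By (A3), the vector $\mathcal V^*e^{-i\tau H_g}\Psi$ solves the Schrödinger equation for $H_{\rm Hub}$ with a source of norm at most $J^{4/3}$. Duhamel's formula proves (b). ∎
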